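# Optimal smoothness for joint spectral multipliers on Lie groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $L_1,\dots,L_n$ be a homogeneous weighted subcoercive system of left-invariant differential operators on a homogeneous Lie group. Martini proved theorems of Mihlin–Hörmander and Marcinkiewicz type for the joint functional calculus of such a system, with smoothness requirements related to the volume growth. We study the optimal requirements, for every group and every system.

For a single Rockland operator, we prove that the sharp Mihlin–Hörmander threshold is the same whether smoothness is measured in $L^\infty$ or in $L^2$. We also give a formula for it in terms of the kernels of the imaginary powers. For $n$ operators the two thresholds differ by at most $(n-1)/2$, and this bound is attained.

We then prove that the Marcinkiewicz theorem requires, in each group of variables, exactly the corresponding one-parameter threshold. This holds also for sub-Laplacians on groups of polynomial growth, and the groups may act on an arbitrary measure space. All these results come from a weighted Plancherel inequality, which we deduce from the one-parameter multiplier theorem itself.

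## Introduction

### Fourier and spectral multipliers

**Fourier multipliers.** The Mihlin–Hörmander theorem on $\mathbb R^d$ requires more than $d/2$ derivatives of the multiplier. This threshold is the same whether the derivatives are measured in $L^\infty$ or in $L^2$. Moreover, the Marcinkiewicz theorem on a product of Euclidean spaces requires, in each factor, the same smoothness as the one-parameter theorem. We show that both facts persist on Lie groups, even where the value of the threshold is unknown.

**Spectral multipliers.** For a sub-Laplacian on a stratified group of homogeneous dimension $Q$, Christ [Ch] and Mauceri and Meda [MaMe] proved that an $L^2$ condition of order $s>Q/2$ is sufficient. Alexopoulos [Al] obtained an analogous result, with an $L^\infty$ condition, on groups of polynomial growth.

The order $Q/2$ need not be optimal. Half the topological dimension $d$ suffices on Heisenberg-type groups [He, MS], on $SU_2$ [CS] and on several further 2-step groups [MM1, MM2]. It also suffices on the Engel group, by recent work of Han and Yang [HY]. For sub-Laplacians the threshold is never below $d/2$ [MMN], and on nonabelian 2-step groups it is below $Q/2$ [MM3].

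Two thresholds are in fact involved, as in [MM3]. One refers to a weak type $(1,1)$ theorem under an $L^2$ condition, and the other to $L^p$ boundedness under an $L^\infty$ condition. Sobolev's embedding leaves a gap of half a derivative between them. In the abstract theory of [DOS], an $L^2$ theorem requires an additional Plancherel-type hypothesis. To our knowledge, the two thresholds were known to agree only where both had been computed.

**Joint spectral multipliers.** Müller, Ricci and Stein [MRS] proved Marcinkiewicz theorems on Heisenberg-type groups. Martini [Ma] developed a general theory for weighted subcoercive systems. His Mihlin–Hörmander theorem requires order $Q_G/2+(n-1)/q$ in $L^q$, $q\ge2$, where $Q_G$ is the degree of growth. This is lowered on special groups by the method of [HZ].

His Marcinkiewicz theorem rests on a hypothesis (J), which asks for a weighted Plancherel inequality with a weight whose maximal operator is bounded. This hypothesis implies the one-parameter theorem, and is checked by exhibiting a weight. Abstract arguments based on the Mellin transform [Me, Wr] avoid such a hypothesis, but require extra smoothness in each variable.

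### Our results

We consider pairs $(G,L)$ of two kinds, with $G$ nontrivial.

- **(H)** $G$ is a homogeneous group and $L=(L_1,\dots,L_n)$ is a homogeneous weighted subcoercive system [Ma, §3.6]. That is, the $L_j$ are left-invariant, formally self-adjoint, pairwise commuting and homogeneous of degrees $r_j>0$, and the algebra they generate contains a weighted subcoercive operator. A single positive Rockland operator is an example. We set $\epsilon_t\lambda=(t^{r_1}\lambda_1,\dots,t^{r_n}\lambda_n)$.
- **(P)** $G$ is a connected Lie group of polynomial growth and $L$ is a left-invariant sub-Laplacian. Here $n=1$ and $\epsilon_t\lambda=t^2\lambda$.

Write $B^s_q$ for the Besov space $B^s_{q,\infty}(\mathbb R^n)$. Fix $\eta\in\mathcal D(\mathbb R^n\setminus\{0\})$ with $\sum_{k\in\mathbb Z}\eta\circ\epsilon_{2^k}=1$ off the origin, and set
$$\|m\|_{MB^s_q}=\sup_{t>0}\|(m\circ\epsilon_t)\,\eta\|_{B^s_q}.$$
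The *threshold* $\varsigma_q(L)$ is the infimum of the $s>n/q$ such that $m(L)$ is bounded on $L^p(G)$ for all $1<p<\infty$ whenever $\|m\|_{MB^s_q}<\infty$ and $m(0)=0$. It is finite by [Ma] and [Al].

**Theorem 1.** *Let $(G,L)$ be of type (H) and let $2\le q\le\infty$. Then*
$$\varsigma_\infty(L)\le\varsigma_q(L)\le\varsigma_\infty(L)+\frac{n-1}{q}.$$
*If $s>\varsigma_q(L)$ and $\|m\|_{MB^s_q}<\infty$, then $m(L)$ is of weak type $(1,1)$.*

For a single operator there is therefore only one threshold, which we denote by $\varsigma(L)$. It can be read off from the imaginary powers. Let $k_\gamma$ be the convolution kernel of $L^{i\gamma}$, and let $S$ be the unit sphere of a homogeneous norm, with the measure $d\omega$ of polar coordinates.

**Theorem 2.** *Let $L$ be a positive Rockland operator, and set*
$$\Lambda(R)=\sup_\mu\int_S\Big(\int|k_\gamma(\omega)|^2\,d\mu(\gamma)\Big)^{1/2}d\omega,$$
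*where $\mu$ ranges over the probability measures on $[-R,R]$. Then*
$$\varsigma(L)=\limsup_{R\to\infty}\frac{\log\Lambda(R)}{\log R}.$$
*Moreover, $\varsigma(L)$ is the infimum of the $s\ge0$ for which some positive $W\in L^1(S)$ satisfies*
$$\int_S|k_\gamma(\omega)|^2\,\frac{d\omega}{W(\omega)}\le(1+|\gamma|)^{2s}\qquad\text{for all }\gamma\in\mathbb R.\tag{$*$}$$

Inequality $(*)$ yields a weighted Plancherel inequality with a homogeneous weight, see (3.5) below. So the method of weighted Plancherel inequalities is capable of reaching the sharp threshold on every homogeneous group.

Now let $(G_l,L_l)$, $l=1,\dots,\ell$, be pairs of type (H) or (P), where $L_l$ consists of $n_l$ operators. Let each $G_l$ act measurably on a $\sigma$-finite measure space $X$, preserving the measure and giving a strongly continuous representation $\pi_l$ on $L^2(X)$. Suppose that the operators $L_l^\flat=d\pi_l(L_l)$ all commute strongly. The actions themselves need not commute. Set
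$$\|m\|_{MS^{\vec\beta}_q}=\sup_{t_1,\dots,t_\ell>0}\|(m\circ\epsilon_{\vec t})\,\eta_1\otimes\dots\otimes\eta_\ell\|_{S^{\vec\beta}_q},$$
where $\epsilon_{\vec t}$ dilates the $l$-th variable by $t_l$, and $S^{\vec\beta}_q$ is the Besov space with dominating mixed smoothness (§1.2).

**Theorem 3.** *Let $2\le q\le\infty$, and let $\beta_l>\varsigma_q(L_l)$ for every $l$. If $m$ vanishes where some $\lambda_l$ is zero, then*
$$\|m(L_1^\flat,\dots,L_\ell^\flat)\|_{L^p(X)\to L^p(X)}\le C_p\|m\|_{MS^{\vec\beta}_q},\qquad1<p<\infty.$$
*Conversely, if this holds on $X=G_1\times\dots\times G_\ell$ for some orders $\beta_l>n_l/q$, then $\beta_l\ge\varsigma_q(L_l)$ for every $l$.*

Thus no hypothesis such as (J) is needed, and every one-parameter theorem extends to several parameters without loss. For instance, the sharp $d/2$ theorem for sub-Laplacians is inherited by direct products. We do not evaluate $\varsigma(L)$ in terms of the Lie algebra, nor decide when it equals $d/2$.

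The weights come from the factorization theory of Grothendieck and Maurey [Mau]; see [GR] for its use in weighted inequalities. Exploiting a group of symmetries in such arguments is an idea of Stein [St1], also used by Bourgain [Bo]. Square functions of imaginary powers appear in the abstract work of Kriegler and Weis [KW]. Once the weights are available, our proof of Theorem 3 follows the scheme of [Ma, §5.3].

### Structure of the work

Section 1 collects the known results that we use. Section 2 constructs the weights. Section 3 proves the three theorems and gives applications.

## 1. Kernels and smoothness conditions

### 1.1 Kernels

Let $|\cdot|$ be a subadditive homogeneous norm in case (H), and the Carnot–Carathéodory distance from the identity in case (P). In both cases $G$ is unimodular and amenable, $|x^{-1}|=|x|$ and $|xy|\le|x|+|y|$. The volume $V(t)$ of the ball of radius $t$ satisfies
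$$V(rt)\le Cr^QV(t)\qquad(r\ge1)$$
for some $Q$. In case (H) we take $Q$ to be the homogeneous dimension. Set $\langle x\rangle_t=1+|x|/t$.

An *annulus* is a set $\{a\le|\lambda|\le a'\}\subset\mathbb R^n$ with $0<a<a'$. We write $\mathcal D(K)$ for the smooth functions on $\mathbb R^n$ supported in $K$.

Let $\mathcal K_tm$ be the convolution kernel of $(m\circ\epsilon_t)(L)$, so that $(m\circ\epsilon_t)(L)f=f*\mathcal K_tm$, and let $\breve m=\mathcal K_1m$. In case (H), the origin has null spectral measure and
$$\mathcal K_tm=t^{-Q}\,\breve m\circ\delta_{1/t},\tag{1.1}$$
where $\delta_t$ are the dilations of $G$ [Ma, Proposition 3.6.1].

If $m$ is supported in an annulus $K$ and $\beta>\alpha\ge0$, then
$$\|\langle\cdot\rangle_t^\alpha\,\mathcal K_tm\|_2\le C_{K,\alpha,\beta}\,V(t)^{-1/2}\|m\|_{B^\beta_\infty}.\tag{1.2}$$
In case (H) this follows from [Ma, Theorem 4.1.6] and (1.1). In case (P) it is [DOS, Lemma 4.3].

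Fix $b=Q/2+n+2$. By (1.2), the Cauchy–Schwarz inequality and the embedding $B^b_q\subset B^{b-n/q}_\infty$,
$$\|\langle\cdot\rangle_t\,\mathcal K_tm\|_1\le C_K\|m\|_{B^b_q}.\tag{1.3}$$
A function $\psi\in\mathcal D(\mathbb R^n\setminus\{0\})$ is a product of two functions of the same kind, so its kernel is a convolution of two kernels satisfying (1.2). Therefore
$$|\mathcal K_t\psi(x)|\le C_{\psi,\alpha}\,V(t)^{-1}\langle x\rangle_t^{-\alpha}\qquad\text{for all }\alpha\ge0.\tag{1.4}$$

The singular integral part of the argument is contained in the following result.

**Theorem 1.1** ([Ma, Theorem 5.2.6]). *Let $(G,L)$ be of type (H). Suppose that $\|\breve m\|_1\le C_{K,\beta}\|m\|_{B^\beta_q}$ for all annuli $K$, all $\beta>s$ and all $m\in\mathcal D(K)$. If $\|m\|_{MB^\beta_q}<\infty$ for some $\beta>s$, then $m(L)$ is of weak type $(1,1)$ and bounded on $L^p(G)$ for $1<p<\infty$.*

### 1.2 Besov norms

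Let $P_j$, $j\ge0$, be the inhomogeneous Littlewood–Paley projections on $\mathbb R^n$. Thus $P_jf$ has Fourier support in $\{|\xi|\le2^{j+1}\}$, and
$$\|f\|_{B^s_q}=\sup_j2^{js}\|P_jf\|_q.$$
On $\mathbb R^{n_1}\times\dots\times\mathbb R^{n_\ell}$ we set $P_{\vec j}=P_{j_1}\otimes\dots\otimes P_{j_\ell}$ and
$$\|f\|_{S^{\vec\beta}_q}=\sup_{\vec j}2^{\vec j\cdot\vec\beta}\|P_{\vec j}f\|_q.$$

For $\psi\in\mathcal D(\mathbb R^n)$ and $\sigma>0$,
$$\|\psi P_jm\|_{B^\sigma_q}\le C\,2^{j(\sigma-s)}\|m\|_{B^s_q}.\tag{1.5}$$
For $R\ge1$ and a positive integer $M$, let
$$A_R=(1-R^{-2}\Delta)^M,$$
where $\Delta$ is the Laplacian of $\mathbb R^n$. The kernel of $P_jA_R^{-1}$ has $L^1$ norm at most $C\min\{1,(2^{-j}R)^{2M}\}$. Hence
$$\|A_R^{-1}f\|_{B^\sigma_q}\le CR^\sigma\|f\|_q,\qquad0<\sigma\le2M.\tag{1.6}$$

### 1.3 Factorization

We use the following classical theorem, with the convention $0/0=0$.

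**Theorem 1.2** (Grothendieck, Maurey). *Let $2\le q\le\infty$, let $K$ be an annulus, and let $(Y,\mu)$ be a $\sigma$-finite measure space. Let $T:C(K)\to L^1(Y)$ be linear, with $\|Tf\|_1\le\|f\|_{L^q(K)}$. Then there are a function $w\ge0$ on $Y$ with $\int w\,d\mu\le1$ and a positive measure $\nu$ on $K$ such that*
$$\int|f|^2d\nu\le\|f\|_{L^q(K)}^2,\qquad\int_Y\frac{|Tf|^2}{w}\,d\mu\le C\int|f|^2d\nu$$
*for all $f\in C(K)$. The constant $C$ is absolute.*

We recall how this form is obtained. Minkowski's inequality and Krivine's form of Grothendieck's inequality [LT, Theorem 1.f.14] give
$$\sum_i\|Tf_i\|_1^2\le\Big\|\Big(\sum_i|Tf_i|^2\Big)^{1/2}\Big\|_1^2\le C\Big\|\sum_i|f_i|^2\Big\|_{q/2}.$$
Consider the positive measures $\nu$ with $\int g\,d\nu\le\|g\|_{q/2}$ for all continuous $g\ge0$. They form a weak-$*$ compact convex set, and Pietsch's separation argument yields one with $\|Tf\|_1\le C\|f\|_{L^2(\nu)}$. By Khinchin's inequality,
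$$\Big\|\Big(\sum_i|Tf_i|^2\Big)^{1/2}\Big\|_1\le C\Big(\sum_i\|f_i\|_{L^2(\nu)}^2\Big)^{1/2}.$$
Maurey's theorem [Mau] then provides $w$.

## 2. Weighted inequalities for kernels

In this section $(G,L)$ is of type (H) or (P), and $2\le q\le\infty$. We first pass from $L^p$ bounds to $L^1$ bounds, and then factorize.

**Lemma 2.1.** *Let $s>\varsigma_q(L)$ and let $K$ be an annulus. For all $t>0$ and all $m\in B^s_q$ supported in $K$,*
$$\|\mathcal K_tm\|_1\le C\|m\|_{B^s_q}.$$

*Proof.* Fix $s_0$ with $\varsigma_q(L)<s_0<s$, and let $1<p<2$. Since $s_0>n/q$, the $MB^{s_0}_q$ norm dominates the supremum norm. The closed graph theorem therefore gives
$$\|g(L)\|_{p\to p}\le C_p\|g\|_{MB^{s_0}_q}.$$
The right-hand side is invariant under dilations of $g$.

Choose $\psi,\tilde\psi\in\mathcal D(\mathbb R^n\setminus\{0\})$ with $\psi=1$ on $K$ and $\tilde\psi=1$ on $\operatorname{supp}\psi$. Then $m=\sum_jg_j$ uniformly, where $g_j=\psi P_jm$. We may assume that $\|m\|_{B^s_q}=1$. Since $\mathcal K_tg_j=(g_j\circ\epsilon_t)(L)\,\mathcal K_t\tilde\psi$, inequalities (1.4) and (1.5) give
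$$\|\mathcal K_tg_j\|_p\le C_pV(t)^{-1/p'}2^{j(s_0-s)}.$$
For $r\ge1$, use Hölder's inequality on $\{|x|\le rt\}$ and (1.3) on the complement. This yields
$$\|\mathcal K_tg_j\|_1\le C_p\big(r^{Q/p'}2^{j(s_0-s)}+r^{-1}2^{j(b-s)}\big).$$
Take $r=2^{jb}$, and take $p$ so close to $1$ that $bQ/p'<s-s_0$. The bounds are then summable in $j$. ∎

**Remark 2.1.** In case (H) it is enough to consider $t=1$, and then the proof involves only multipliers supported in an annulus. By Theorem 1.1, the number $\varsigma_q(L)$ is unchanged if only such multipliers, and only $1<p<2$, are admitted in its definition.

**Proposition 2.2.** *Let $s>\varsigma_q(L)$, let $K$ be an annulus, and let $2M\ge\max\{s,b\}$. For all $R\ge1$ and $t>0$ there are a positive function $w$ on $G$ and a positive measure $\nu$ on $K$ with the following properties, where $C$ is independent of $R$ and $t$.*

*(i) $w(x^{-1})=w(x)$ and, for all $z\in G$,*
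$$\int_Gw(x)\langle x\rangle_{R^bt}\,dx\le C,\qquad\int_G|w(zx)-w(x)|\,dx\le C\,\frac{|z|}{t}.$$

*(ii) $\int|f|^2d\nu\le\|f\|_{L^q(K)}^2$ for all $f\in C(K)$.*

*(iii) For all $m\in\mathcal D(K)$,*
$$\int_G\frac{|\mathcal K_tm(x)|^2}{w(x)}\,dx\le CR^{2s}\int|A_Rm|^2\,d\nu.$$

*Proof.* Choose $\psi\in\mathcal D(\mathbb R^n\setminus\{0\})$ equal to $1$ on $K$. Extend $f\in C(K)$ by zero and set
$$Tf=\mathcal K_t(\psi A_R^{-1}f).$$
Lemma 2.1 and (1.6) give $\|Tf\|_1\le CR^s\|f\|_q$. Inequalities (1.3) and (1.6) give $\|\langle\cdot\rangle_tTf\|_1\le CR^b\|f\|_q$. Hence $T$ maps into $L^1(G,\langle x\rangle_{R^bt}\,dx)$ with bound $CR^s\|f\|_q$.

Theorem 1.2 provides a measure $\nu$ satisfying (ii) and a function $w_0\ge0$ such that
$$\int_Gw_0\langle x\rangle_{R^bt}\,dx\le1,\qquad\int_G\frac{|Tf|^2}{w_0}\,dx\le CR^{2s}\int|f|^2d\nu.$$
If $m\in\mathcal D(K)$, then $A_Rm$ is supported in $K$ and $T(A_Rm)=\mathcal K_tm$. Thus (iii) holds for $w_0$.

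It remains to regularize $w_0$. Let $\theta=V(t)^{-1}\langle\cdot\rangle_t^{-Q-2}$. This function is symmetric, and $\int\theta\langle\cdot\rangle_t\le C$. Moreover
$$\int_G|\theta(zx)-\theta(x)|\,dx\le C|z|/t.$$
For $|z|\le t$ this follows from $\big||zx|-|x|\big|\le|z|$, and for $|z|>t$ it is trivial. Set
$$w_1(x)=w_0(x)+w_0(x^{-1})+\theta(x),\qquad w=\theta*w_1*\theta.$$
Then $w$ is positive. It satisfies (i), because $\langle\cdot\rangle_{R^bt}$ is submultiplicative and at most $\langle\cdot\rangle_t$.

Finally, let $k=\mathcal K_tm$ with $m\in\mathcal D(K)$. Then $k=\mathcal K_t\psi*k*\mathcal K_t\psi$, so $|k|\le C\,\theta*|k|*\theta$ by (1.4). The Cauchy–Schwarz inequality gives
$$|k|^2\le C\Big(\theta*\frac{|k|^2}{w_1}*\theta\Big)\,w.$$
Hence $\int|k|^2/w\le C\int|k|^2/w_0$, which proves (iii). ∎

We know nothing about the shape of these weights. However, their maximal operator costs only a logarithm.

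**Lemma 2.3.** *Fix $R\ge1$. For $k\in\mathbb Z$, let $w_k>0$ satisfy Proposition 2.2(i) with $t=2^k$. Then*
$$\Big\|\sup_k|f|*w_k\Big\|_p\le C_p\log(2+R)\,\|f\|_p,\qquad1<p<\infty.$$

*Proof.* The operator is bounded on $L^\infty$ with norm at most $C$. If $|x|\ge2|z|$, then $|zx|\ge|z|$. So (i) gives
$$\sum_k\int_{|x|\ge2|z|}|w_k(zx)-w_k(x)|\,dx\le C\sum_k\min\Big\{1,\frac{|z|}{2^k},\frac{R^b2^k}{|z|}\Big\}\le C\log(2+R).$$
This is Hörmander's condition for the $\ell^\infty$-valued kernel $(w_k)_k$. The Calderón–Zygmund theorem on the doubling space $G$ gives weak type $(1,1)$ with constant $C\log(2+R)$; see [Zo] and [St2, Chapters I–II]. Interpolation completes the proof. ∎

## 3. Multiplier theorems

### 3.1 Mihlin–Hörmander multipliers

For $q=\infty$, the measure $\nu$ of Proposition 2.2 has mass at most $1$ but may be very singular. Homogeneity allows us to spread it along the orbits of the dilations.

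*Proof of Theorem 1.* The inequality $\varsigma_\infty\le\varsigma_q$ holds because compactly supported functions in $B^s_\infty$ belong to $B^s_q$. The weak type assertion follows from Lemma 2.1 and Theorem 1.1. It remains to bound $\varsigma_q$ from above when $q<\infty$.

Fix $s>\varsigma_\infty(L)$ and $\psi\in\mathcal D(\mathbb R^n\setminus\{0\})$. Let $K$ be an annulus containing the supports of the functions $\psi\circ\epsilon_\tau$, $1\le\tau\le2$. Apply Proposition 2.2 with exponent $\infty$, with this $K$ and with $t=1$.

Let $m$ be smooth and supported in $\operatorname{supp}\psi$. By (1.1), the kernels of $m$ and $m\circ\epsilon_\tau$ have the same $L^1$ norm. By the Cauchy–Schwarz inequality and Proposition 2.2,
$$\|\breve m\|_1^2\le CR^{2s}\int|A_R(m\circ\epsilon_\tau)|^2d\nu\le CR^{2s}\sum_{|\alpha|\le2M}R^{-2|\alpha|}\int|\partial^\alpha m(\epsilon_\tau\lambda)|^2d\nu(\lambda)$$
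for $1\le\tau\le2$. Averaging in $\tau$, we obtain
$$\|\breve m\|_1\le CR^s\sum_{|\alpha|\le2M}R^{-|\alpha|}\|\partial^\alpha m\|_{L^2(\bar\nu)},\qquad\bar\nu=\int_1^2(\epsilon_\tau)_*\nu\,d\tau.\tag{3.1}$$

The measure $\bar\nu$ has mass at most $1$. Each $\lambda\in K$ has a coordinate bounded away from zero. The corresponding coordinate of $\epsilon_\tau\lambda$ is monotone in $\tau$, with derivative bounded away from zero. Hence the curve $\tau\mapsto\epsilon_\tau\lambda$ spends time at most $Cr$ in any ball of radius $r$, and so
$$\bar\nu(B(\lambda',r))\le Cr\qquad\text{for all }\lambda'\in\mathbb R^n,\ r>0.\tag{3.2}$$

Let $f\in L^q$ have Fourier support in $\{|\xi|\le2R\}$. Then $R^{-|\alpha|}\partial^\alpha f=f*\phi_R$, where $\phi_R=R^n\phi(R\,\cdot)$ and $\phi$ is a Schwartz function depending only on $\alpha$. By (3.2),
$$\sup_{\lambda'}\int|\phi_R(\lambda-\lambda')|\,d\bar\nu(\lambda)\le CR^{n-1}.$$
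Since $|f*\phi_R|^q\le C\,|f|^q*|\phi_R|$, it follows that
$$R^{-|\alpha|}\|\partial^\alpha f\|_{L^2(\bar\nu)}\le R^{-|\alpha|}\|\partial^\alpha f\|_{L^q(\bar\nu)}\le CR^{(n-1)/q}\|f\|_q.$$
Now (3.1) and the Leibniz rule give
$$\|\mathcal K_1(\psi f)\|_1\le CR^{s+(n-1)/q}\|f\|_q.\tag{3.3}$$

Given an annulus, choose $\psi$ equal to $1$ on it. For smooth $m$ supported there, apply (3.3) to $f=P_jm$ with $R=2^j$, and sum in $j$. This gives
$$\|\breve m\|_1\le C\|m\|_{B^\beta_q}\qquad\text{for }\beta>s+\frac{n-1}{q}.$$
By Theorem 1.1, every such $\beta$ is a sufficient order.

Finally we check that these orders exceed $n/q$, as the definition of $\varsigma_q$ requires. Let $\lambda_0\ne0$ belong to the joint spectrum, and let $\psi(\lambda_0)=1$. Take $f=\phi(R(\cdot-\lambda_0))$, where $\phi$ is a Schwartz function with $\phi(0)=1$ and Fourier support in the unit ball. The left-hand side of (3.3) is then at least $\|(\psi f)(L)\|_{2\to2}\ge1$. With $q=2$ this gives $1\le CR^{s-1/2}$ for all $R\ge1$, so $\varsigma_\infty(L)\ge1/2$. ∎

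**Remark 3.1.** Both bounds in Theorem 1 are attained. For the partial derivatives on $\mathbb R^n$, all the thresholds equal $n/2$. For the system made of $n$ copies of one Rockland operator, a multiplier acts through its restriction to the diagonal. The trace and extension theorems for Besov spaces then give $\varsigma_q=\varsigma_\infty+(n-1)/q$.

### 3.2 Imaginary powers

Let $L$ be a positive Rockland operator of degree $\varrho$. Haar measure is $t^Q\frac{dt}{t}\,d\omega$ in the polar coordinates $x=\delta_t\omega$. For $m\in\mathcal D(\mathbb R^+)$ set
$$\hat m(\gamma)=\int_0^\infty m(\lambda)\lambda^{-i\gamma}\frac{d\lambda}{\lambda}.$$

For $\lambda>0$ we have
$$\varrho\int_0^\infty m(t^{-\varrho}\lambda)\,t^{i\varrho\gamma}\frac{dt}{t}=\hat m(\gamma)\lambda^{i\gamma},$$
and the truncated integrals are uniformly bounded. The corresponding kernels therefore converge as distributions. By (1.1) and (1.4), they also converge locally uniformly off the identity. Hence $k_\gamma$ is continuous there, and
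$$\hat m(\gamma)\,k_\gamma(\omega)=\varrho\int_0^\infty t^{Q+i\varrho\gamma}\,\breve m(\delta_t\omega)\frac{dt}{t}.$$
Plancherel's theorem on $\mathbb R^+$ gives, for each $\omega\in S$,
$$\int_0^\infty|t^Q\breve m(\delta_t\omega)|^2\frac{dt}{t}=\frac1{2\pi\varrho}\int_{\mathbb R}|\hat m(\gamma)|^2|k_\gamma(\omega)|^2d\gamma.\tag{3.4}$$
In particular, $(*)$ implies the weighted Plancherel inequality
$$\int_G|\breve m(x)|^2\frac{|x|^Q}{W(\delta_{1/|x|}x)}\,dx\le\frac1{2\pi\varrho}\int_{\mathbb R}|\hat m(\gamma)|^2(1+|\gamma|)^{2s}d\gamma.\tag{3.5}$$

*Proof of Theorem 2.* Let $s_\Lambda$ be the upper limit and $s_W$ the infimum in the statement. We prove that $s_\Lambda\le s_W\le\varsigma(L)\le s_\Lambda$.

If $(*)$ holds, the Cauchy–Schwarz inequality gives $\Lambda(R)\le\|W\|_1^{1/2}(1+R)^s$. Hence $s_\Lambda\le s_W$.

Next let $s>\varsigma(L)$, and fix $\psi\in\mathcal D(\mathbb R^+)$ with $\hat\psi(0)=1$. Let $w_R$ be the weight of Proposition 2.2 for $q=\infty$, $t=1$ and an annulus containing $\operatorname{supp}\psi$. Set
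$$W_R(\omega)=\int_0^\infty t^Qw_R(\delta_t\omega)\frac{dt}{t},\qquad\text{so that}\quad\int_SW_R\,d\omega=\int_Gw_R\,dx\le C.$$
For $|\gamma|\le R$, the function $m(\lambda)=\psi(\lambda)\lambda^{i\gamma}$ satisfies $\hat m(\gamma)=1$ and $\|A_Rm\|_\infty\le C$. Applying the Cauchy–Schwarz inequality to the integral formula for $k_\gamma$, we get
$$|k_\gamma(\omega)|^2\le\varrho^2\,W_R(\omega)\int_0^\infty\frac{|\breve m(\delta_t\omega)|^2}{w_R(\delta_t\omega)}\,t^Q\frac{dt}{t}.$$
Therefore
$$\int_S\frac{|k_\gamma|^2}{W_R}\,d\omega\le\varrho^2\int_G\frac{|\breve m|^2}{w_R}\,dx\le CR^{2s}\qquad\text{for }|\gamma|\le R.$$
For each exponent larger than $s$, a multiple of $\sum_{j\ge0}(1+j)^{-2}W_{2^j}$ thus satisfies $(*)$. Hence $s_W\le\varsigma(L)$.

Finally, let $\max\{s_\Lambda,0\}<s<s'<s''$. Let $g$ be smooth and supported in a fixed compact subset of $\mathbb R^+$, and let $r\ge2$. Write $I_0=[-1,1]$ and $I_j=\{2^{j-1}<|\gamma|\le2^j\}$ for $j\ge1$. By the Cauchy–Schwarz inequality in the radial variable and (3.4),
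$$\begin{aligned}\int_{1\le|x|\le r}|\breve g|\,dx&\le C(\log r)^{1/2}\int_S\Big(\int|\hat g(\gamma)|^2|k_\gamma(\omega)|^2d\gamma\Big)^{1/2}d\omega\\&\le C(\log r)^{1/2}\sum_j\Lambda(2^j)\|\hat g\|_{L^2(I_j)}\le C(\log r)^{1/2}\|g\|_{B^{s'}_\infty}.\end{aligned}$$
Using (1.2) on $\{|x|\le1\}$ and (1.3) on $\{|x|\ge r\}$, we obtain
$$\|\breve g\|_1\le C(\log r)^{1/2}\|g\|_{B^{s'}_\infty}+Cr^{-1}\|g\|_{B^b_\infty}.$$
Let $m$ be smooth and supported in a fixed compact subset of $\mathbb R^+$, and let $\psi\in\mathcal D(\mathbb R^+)$ equal $1$ there. Apply the last inequality to $g=\psi P_jm$ with $r=2^{(j+1)b}$, and sum using (1.5). The result is $\|\breve m\|_1\le C\|m\|_{B^{s''}_\infty}$.

Since $L\ge0$, Theorem 1.1 gives $\varsigma(L)\le\max\{s_\Lambda,0\}$. As $\varsigma(L)\ge1/2$, we conclude that $\varsigma(L)\le s_\Lambda$. ∎

### 3.3 Marcinkiewicz multipliers

Two features of Proposition 2.2 matter here. The inequality is Hilbertian, so it can be applied one variable at a time. Also, one weight serves for all multipliers, so the weight in one factor is independent of the scales in the others.

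For $k\in L^1(G_l)$ write $\pi_l(k)=\int k(y)\pi_l(y^{-1})\,dy$. Since $G_l$ is amenable, for $g\in\mathcal D(\mathbb R^{n_l}\setminus\{0\})$ we have
$$(g\circ\epsilon_t)(L_l^\flat)=\pi_l(\mathcal K_tg)$$
by [Ma, Proposition 3.2.4]. Moreover, $L^p$ bounds for convolution operators with integrable kernels, and for the associated maximal operators, transfer from $G_l$ to $X$ with the same constants; see [CW] and [Ma, Theorems 1.2.1 and 1.2.2].

*Proof of Theorem 3.* Choose $s_l$ with $\varsigma_q(L_l)<s_l<\beta_l$. Choose real $\psi_l\in\mathcal D(\mathbb R^{n_l}\setminus\{0\})$ equal to $1$ on $\operatorname{supp}\eta_l$, and annuli $K_l$ containing $\operatorname{supp}\psi_l$ in their interiors. Write $\eta=\bigotimes_l\eta_l$, $\psi=\bigotimes_l\psi_l$ and $K=\prod_lK_l$.

*Step 1: a pointwise inequality.* Fix $R_l\ge1$ and $t_l>0$, and let $w_l,\nu_l$ be given by Proposition 2.2. Let $A$ be the product of the operators $A_{R_l}$, the $l$-th acting in the variable $\lambda_l$. We claim that, for smooth $g$ supported in the interior of $K$ and for $f\in L^2(X)$,
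$$|(g\circ\epsilon_{\vec t})(L^\flat)f|^2\le C\Big(\prod_lR_l^{2s_l}\Big)\|Ag\|_q^2\;\pi_1(w_1)\cdots\pi_\ell(w_\ell)\big(|f|^2\big)\tag{3.6}$$
almost everywhere.

Suppose first that $g$ is a finite sum of tensor products of functions in $\mathcal D(K_l)$. Set $\kappa=(\mathcal K_{t_1}\otimes\dots\otimes\mathcal K_{t_\ell})g$. Then
$$(g\circ\epsilon_{\vec t})(L^\flat)f=\int\kappa(y)\,\pi_1(y_1^{-1})\cdots\pi_\ell(y_\ell^{-1})f\,dy.$$
Each $\pi_l(y_l^{-1})$ is composition with a map of $X$. So the Cauchy–Schwarz inequality bounds the left-hand side of (3.6) by
$$\Big(\int\frac{|\kappa(y)|^2}{w_1(y_1)\cdots w_\ell(y_\ell)}\,dy\Big)\,\pi_1(w_1)\cdots\pi_\ell(w_\ell)\big(|f|^2\big).$$
Applying Proposition 2.2(iii) in one variable at a time, we bound the integral by
$$C\Big(\prod_lR_l^{2s_l}\Big)\int|Ag|^2\,d\nu_1\cdots d\nu_\ell.$$
By (ii), the integral in $\nu_\ell$ is at most $\|Ag(\lambda_1,\dots,\lambda_{\ell-1},\cdot)\|_q^2$. This norm is continuous in the remaining variables, so we can iterate and arrive at $\|Ag\|_q^2$.

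A general $g$ is a $C^\infty$ limit of such finite sums. The operators then converge in norm on $L^2(X)$, and (3.6) follows along an almost everywhere convergent subsequence.

*Step 2: decomposition.* For $\vec k\in\mathbb Z^\ell$ write $2^{\vec k}=(2^{k_1},\dots,2^{k_\ell})$ and set
$$T_{\vec k}=(\psi\circ\epsilon_{2^{\vec k}})(L^\flat).$$
The finite sums $\sum_k\pm\,\psi_l\circ\epsilon_{2^k}$ satisfy Mihlin–Hörmander conditions of every order, uniformly in the signs and in the number of terms. By transference, the corresponding functions of $L_l^\flat$ are uniformly bounded on $L^p(X)$. Multiplying over $l$ and using Khinchin's inequality [Ma, Proposition 5.1.2], we get
$$\Big\|\Big(\sum_{\vec k}|T_{\vec k}f|^2\Big)^{1/2}\Big\|_p\le C_p\|f\|_p,\qquad1<p<\infty.\tag{3.7}$$

Normalize $\|m\|_{MS^{\vec\beta}_q}=1$, and set
$$g_{\vec j,\vec k}=\psi\,P_{\vec j}\big((m\circ\epsilon_{2^{-\vec k}})\,\eta\big),\qquad m_{\vec j}=\sum_{\vec k}(\psi^2g_{\vec j,\vec k})\circ\epsilon_{2^{\vec k}}.$$
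The terms of the last sum have boundedly overlapping supports. Since $\beta_l>n_l/q$, Bernstein's inequality shows that $\sum_{\vec j}\|m_{\vec j}\|_\infty<\infty$. Since $\psi=1$ on $\operatorname{supp}\eta$, we have $m=\sum_{\vec j}m_{\vec j}$. Moreover
$$m_{\vec j}(L^\flat)=\sum_{\vec k}T_{\vec k}\,U_{\vec k}\,T_{\vec k},\qquad U_{\vec k}=(g_{\vec j,\vec k}\circ\epsilon_{2^{\vec k}})(L^\flat),\tag{3.8}$$
with strong convergence on $L^2(X)$.

*Step 3: the estimate for fixed $\vec j$.* Take $R_l=2^{j_l}$, and let $w_{l,k}$ be the weight on $G_l$ for this $R_l$ and for $t=2^k$. Bernstein's inequality and the Leibniz rule give $\|Ag_{\vec j,\vec k}\|_q\le C2^{-\vec j\cdot\vec\beta}$. Set $a_{\vec j}=\prod_l2^{j_l(s_l-\beta_l)}$. By (3.6),
$$|U_{\vec k}f|^2\le Ca_{\vec j}^2\,\pi_1(w_{1,k_1})\cdots\pi_\ell(w_{\ell,k_\ell})\big(|f|^2\big).$$

Let $M_lu=\sup_k\pi_l(w_{l,k})|u|$. By Lemma 2.3 and transference, $M_l$ has norm at most $C_r(1+j_l)$ on $L^r(X)$ for $1<r<\infty$. The operators $\pi_l(w_{l,k})$ are self-adjoint, because the weights are symmetric. So, for $u\ge0$,
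$$\int_X\sum_{\vec k}|U_{\vec k}T_{\vec k}f|^2\,u\le Ca_{\vec j}^2\int_X\Big(\sum_{\vec k}|T_{\vec k}f|^2\Big)\,M_\ell\cdots M_1u.$$
Let $p>2$, and let $u$ range over the nonnegative functions in the unit ball of $L^{(p/2)'}(X)$. Using (3.7), we obtain
$$\Big\|\Big(\sum_{\vec k}|U_{\vec k}T_{\vec k}f|^2\Big)^{1/2}\Big\|_p\le C_p\,a_{\vec j}\prod_l(1+j_l)^{1/2}\,\|f\|_p.$$
Pair (3.8) with a function in $L^{p'}\cap L^2(X)$ and apply (3.7) with exponent $p'$. This gives
$$\|m_{\vec j}(L^\flat)\|_{p\to p}\le C_p\,a_{\vec j}\prod_l(1+j_l)^{1/2}.$$
The right-hand side is summable in $\vec j$, so the estimate holds for $p>2$. For $p<2$ apply it to $\overline m$ and take adjoints. The case $p=2$ is the spectral theorem.

*Step 4: the converse.* Fix $l$, and let $\|m_l\|_{MB^{\beta_l}_q}<\infty$ and $m_l(0)=0$. For $l'\ne l$ choose $m_{l'}\in\mathcal D(\mathbb R^{n_{l'}}\setminus\{0\})$ with $m_{l'}(L_{l'})\ne0$. Then $m=m_1\otimes\dots\otimes m_\ell$ has finite $MS^{\vec\beta}_q$ norm. On the direct product, $m(L^\flat)$ is the tensor product of the operators $m_1(L_1),\dots,m_\ell(L_\ell)$. Its boundedness on $L^p$ forces that of $m_l(L_l)$. Hence $\beta_l\ge\varsigma_q(L_l)$. ∎

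### 3.4 Applications

**Sums of commuting operators.** The thresholds are subadditive.

**Corollary 3.1.** *In the setting of Theorem 3, suppose that each $L_l$ is a single sub-Laplacian or positive Rockland operator. Let $F$ be a bounded Borel function on $\mathbb R$ with $\|F\|_{MB^s_q}<\infty$, where*
$$s>\varsigma_q(L_1)+\dots+\varsigma_q(L_\ell).$$
*Then $F(L_1^\flat+\dots+L_\ell^\flat)$ is bounded on $L^p(X)$ for $1<p<\infty$.*

*Proof.* Write $s=\sum_l\beta_l$ with $\beta_l>\varsigma_q(L_l)$. Let $m(\lambda)=F(\sum_l\lambda_l)$ on $(0,\infty)^\ell$, and $m=0$ elsewhere. We check that $\|m\|_{MS^{\vec\beta}_q}<\infty$.

The functions to be estimated are $F(\sum_la_l\lambda_l)\,\eta_+(\lambda)$, where $a_l>0$ and $\eta_+$ is the part of $\eta$ in the positive orthant. Let $a=\max_la_l$. On $\operatorname{supp}\eta_+$, the form $\sum_l(a_l/a)\lambda_l$ stays in a fixed compact subset of $\mathbb R^+$. Use this form as a new coordinate, in place of a $\lambda_l$ with $a_l=a$. These linear changes of variables lie in a compact subset of $GL_\ell(\mathbb R)$. Hence the functions are uniformly bounded in $B^s_q(\mathbb R^\ell)$, which embeds in $S^{\vec\beta}_q$. So $m(L^\flat)$ is bounded by Theorem 3.

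It remains to treat the coordinate hyperplanes. The projection $\Pi_l$ onto $\ker L_l^\flat$ is the strong limit of $e^{-tL_l^\flat}$ as $t\to\infty$. The heat kernels are uniformly bounded in $L^1(G_l)$, so $\Pi_l$ is bounded on $L^p(X)$. Now expand $I=\prod_l\big(\Pi_l+(I-\Pi_l)\big)$. Each resulting term is $F(0)\prod_l\Pi_l$, or a product of projections and an operator of the kind just treated, for a subfamily of the $L_l$. ∎

Call a sub-Laplacian on a $d$-dimensional group of polynomial growth *of Euclidean type* if $\varsigma_2(L)=d/2$. By Corollary 3.1 and the lower bound of [MMN], a sum of such operators on a direct product is again of Euclidean type. This applies to arbitrary products of the examples in [He, MS, CS, MM1, MM2, HY]. For homogeneous sub-Laplacians on stratified groups, Theorem 1 adds the weak type $(1,1)$ estimate.

**Compact extensions.** Let a compact connected group $K$ act on a stratified group $N$ by automorphisms that fix a homogeneous sub-Laplacian $L$. Let $\Delta_K$ be a left-invariant Laplacian on $K$, so that $\varsigma_2(\Delta_K)=\dim K/2$ by [SS]. On $K\ltimes N$, the operator $L^\flat$ commutes with right translations by $K$. Hence it commutes strongly with $\Delta_K^\flat$, and Corollary 3.1 gives
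$$\varsigma_2(\Delta_K^\flat+L^\flat)\le\frac{\dim K}{2}+\varsigma(L).$$
For the motion groups $SO_n\ltimes\mathbb R^n$ and $U_n\ltimes H_n$, the right-hand side is half the dimension, which is optimal by [MMN]. This extends the results for extensions by tori in [Ma, §5.4].

**Central derivatives.** Let $L$ be a positive Rockland operator on any homogeneous group, and let $T_1,\dots,T_k$ be linearly independent central elements of the Lie algebra. Each $-iT_j$ comes from an action of $\mathbb R$, where the threshold is $1/2$. By Theorems 1 and 3,
$$m(L,-iT_1,\dots,-iT_k)$$
is bounded on $L^p$, $1<p<\infty$, under an $L^2$ Marcinkiewicz condition of order
$$\vec\beta>\Big(\varsigma(L),\tfrac12,\dots,\tfrac12\Big).$$
No entry can be lowered, as one sees from multipliers depending on a single variable. On Heisenberg-type groups, finer conditions that are not of product form are known [MRS].

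For the sub-Laplacian on the free group $N_{3,2}$, the first entry is $3$ by [MM1], whereas the general theorem of [Ma] requires $9/2$. On the Engel group, [HY] gives the orders $(2,\tfrac12)$.
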